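# A short elementary proof of cutoff for the random-pair Monte shuffle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mironov proved that lazy random transpositions mix in $2n\log n+O(n)$ steps when the chosen pairs are public and only the decisions to swap are hidden. His proof uses representation theory in both directions and imports a sharp $L^2$ estimate for random transpositions. We give a short, self-contained proof of his theorem, including its explicit constants. The upper bound follows from an extremal choice of eigenvectors and a geometric series. The lower bound follows from an induction on a variance.

## 1. Introduction

Permutations map cards to positions. Let $x_t,y_t$ be uniform on $[n]$ and let $b_t$ be fair bits, all independent. Put $\tau_t=(x_t\,y_t)$, which is the identity if $x_t=y_t$, and
$$\pi_t=\tau_t^{b_t}\cdots\tau_1^{b_1}.$$
The *schedule* $T=(\tau_1,\dots,\tau_m)$ is public. Let $\Pi_T$ be the conditional law of $\pi_m$ given $T$, and let $U$ be the uniform law on $S_n$. Define
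$$d_n(m)=\mathbb E\,\|\Pi_T-U\|_{\rm TV}=\|\mathcal L(T,\pi_m)-\mathcal L(T)\otimes U\|_{\rm TV}$$
and $m_\varepsilon(n)=\min\{m\ge0:d_n(m)\le\varepsilon\}$.

**Theorem A** (Mironov [5, Theorem 1.1]). *For fixed $0<\varepsilon<1$, $m_\varepsilon(n)=2n\log n+O_\varepsilon(n)$. Moreover, for $n\ge10$ and an integer $m=2n\log n+cn\ge0$,*
$$d_n(m)\ge1-8e^{c/2}\quad\text{if }c<0,\qquad\quad d_n(m)\le8e^{-c/2}\quad\text{if }c>0.$$

### Previous work

An $O(n\log n)$ upper bound is due to Anari (see [5, §1.3]). The only proof of Theorem A that I know of is the one in [5].

Its upper bound reduces to the sharp $L^2$ estimate for random transpositions of Diaconis and Shahshahani [3], in the explicit form of Saloff-Coste and Zúñiga [6, Proposition 4.6]. That estimate holds most of the difficulty. It uses the irreducible representations of $S_n$, Frobenius's character formula, and a delicate summation. Already in discrete time, [6] splits the sum into three ranges, treated by calculus, Stirling's formula and numerical checks.

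Its lower bound writes the second moment of a test statistic as the trace of an operator on matrices. It then diagonalizes that operator using four irreducible representations and their characters. Mironov remarks, without giving the details, that one could compute pairwise covariances instead.

### What is new

We prove the following form of Theorem A from scratch. Throughout,
$$\lambda=1-\frac1n,\qquad z=n\lambda^{m/2}.$$

**Theorem 1.** *For all $n\ge4$ and $m\ge0$,*
$$1-\frac6z\;\le\;d_n(m)\;\le\;6z.$$

This is slightly stronger than Theorem A, but the contribution is the proof. It makes three simplifications.

1. All the spectral information we need comes from choosing a function fixed by as many transpositions as possible. No characters, tableaux or Fourier analysis are used.
2. One convexity inequality bounds every term of the eigenvalue sum. The sum is not split into ranges, and no asymptotic estimates are needed.
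3. One inequality, proved by induction, bounds the variance of the test statistic under both the shuffled and the uniform law. The variance is never computed.

The references serve only to give credit, and no result from them is assumed. We use Bernoulli's inequality in the form
$$1-r/n\le\lambda^r\qquad(r\ge1).\tag{1}$$

**Theorem 1 implies Theorem A.** Since $\lambda\le e^{-1/n}$, we have $z\le e^{-c/2}$. Since $\lambda\ge e^{-1/(n-1)}$, and $n\le(4/3)^{n-1}$ for $n\ge10$, we also have
$$z\ge n^{-1/(n-1)}e^{-c/2}\ge\tfrac34e^{-c/2}\qquad(c<0).$$
This gives both inequalities of Theorem A. They in turn give
$$2n\log n-2n\log\tfrac8{1-\varepsilon}\;\le\;m_\varepsilon(n)\;\le\;\left\lceil2n\log n+2n\log\tfrac8\varepsilon\right\rceil .$$

## 2. The upper bound

### Reduction to a trace

Let $S_n$ act orthogonally on $\mathbb R^{S_n}$ by $(gf)(\sigma)=f(g^{-1}\sigma)$. Put
$$L=\sum_{x<y}\bigl(I-(x\,y)\bigr),\qquad A_t=\frac{I+\tau_t}2,\qquad Q=\mathbb EA_t=I-\frac L{n^2}.$$
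Each $A_t$ is an orthogonal projection, so $Q$ is positive semidefinite. Conjugation permutes the transpositions, so $L$ and $Q$ commute with every $g\in S_n$.

Let $K=A_m\cdots A_1$. Then
$$K^{\mathsf T}K=A_1\cdots A_{m-1}\,A_m\,A_{m-1}\cdots A_1.$$
Averaging over $\tau_m$ turns the middle factor into $Q$, which commutes with the others. By induction, $\mathbb E\,K^{\mathsf T}K=Q^m$.

Column $\sigma$ of $K$ is the conditional law of $\pi_m\sigma$, a rearrangement of $\Pi_T$. Hence $\operatorname{tr}K^{\mathsf T}K=n!\sum_\sigma\Pi_T(\sigma)^2$, and Cauchy–Schwarz gives
$$4d_n(m)^2\le\mathbb E\Bigl[n!\sum_\sigma\Pi_T(\sigma)^2-1\Bigr]=\operatorname{tr}Q^m-1.\tag{2}$$

### The eigenvalues

Let $V_k$ be the span of the indicators of the events "positions $p_1<\dots<p_k$ hold cards $i_1,\dots,i_k$". In particular, $V_0$ consists of the constants. Each $V_k$ is invariant under $S_n$, and
$$\dim V_k\le\binom nk n^k\le\frac{n^{2k}}{k!}.\tag{3}$$

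**Lemma 2.** *The space $\mathbb R^{S_n}$ has a basis of eigenvectors of $L$, each of which can be assigned a level $k\in\{0,\dots,n-1\}$ such that it lies in $V_k$ and its eigenvalue satisfies*
$$\ell\ge k\max\{n-k+1,\;n/2\}.\tag{4}$$

*Proof.* It suffices to find one such eigenvector $f$ in every nonzero invariant subspace $H$. Indeed, the translates $gf$ have the same eigenvalue and also lie in $V_k$. We choose among them a basis of their span, and repeat in the orthogonal complement of that span in $H$, which is again invariant.

Choose a nonzero $f\in H$ **fixed by as many transpositions as possible**. The relation $(x\,y)f=f$ is an equivalence relation on positions, since $(x\,y')=(x\,y)(y\,y')(x\,y)$ for distinct $x,y,y'$. Let its classes be $B_1,B_2,\dots$, of sizes $a_1\ge a_2\ge\cdots$.

Fix $i<j$ and $x\in B_j$, and consider
$$f^*=f+\sum_{y\in B_i}(x\,y)f=\frac1{a_i!}\sum_{g\in\operatorname{Sym}(B_i\cup\{x\})}gf\;\in H.$$
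The second equality holds because each such $g$ is uniquely $(x\,y)h$ with $y\in B_i\cup\{x\}$ and $h\in\operatorname{Sym}(B_i)$, and $hf=f$.

Form a new partition by moving $x$ from $B_j$ to $B_i$. Every transposition inside a new class fixes $f^*$. For the class $B_i\cup\{x\}$, this is clear from the last sum. A transposition inside any other new class fixes $f$ and commutes with each $g$ in that sum.

The move increases the number of pairs lying in a common class by $a_i-(a_j-1)>0$. Maximality therefore forces $f^*=0$, that is,
$$\sum_{y\in B_i}\bigl(I-(x\,y)\bigr)f=(a_i+1)f.$$
Sum this over $x\in B_j$ and $i<j$. Transpositions inside a class contribute nothing to $Lf$, so
$$Lf=\ell f,\qquad \ell=\sum_{i<j}(a_i+1)a_j.\tag{5}$$

Let $k=n-a_1$. Since $f$ is fixed by $\operatorname{Sym}(B_1)$, it depends only on the cards in the other $k$ positions, so $f\in V_k$. The terms with $i=1$ in (5) give $\ell\ge k(n-k+1)$. Also,
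$$\ell\ge\sum_{i<j}a_ia_j=\frac12\sum_ia_i(n-a_i)\ge\frac{nk}2.\qquad\square$$

### The sum

We may assume $z\le1/6$, since otherwise $d_n(m)\le6z$ is trivial. Put $w=\lambda^{m/2}=z/n$.

Consider a basis vector of level $k\ge1$, and let $\theta=\min\{1,\,2(k-1)/n\}$. By (4), $\ell\ge n$ and $2\ell/n\ge k(2-\theta)$. By (1), its eigenvalue for $Q^m$ satisfies
$$(1-\ell/n^2)^m\le w^{2\ell/n}\le(w^{2-\theta})^k.$$
Convexity of $s\mapsto w^s$ gives
$$w^{2-\theta}\le(1-\theta)w^2+\theta w\le\frac{z^2+2(k-1)z}{n^2}.$$

By (3), at most $n^{2k}/k!$ basis vectors have level $k$, so the powers of $n$ cancel. Level $0$ contributes at most $1$ to the trace. Therefore
$$\operatorname{tr}Q^m-1\le\sum_{k\ge1}\frac{\bigl(z^2+2(k-1)z\bigr)^k}{k!}\le z^2+\sum_{k\ge2}\frac{(2kz)^k}{k!}.$$
The last series starts with $8z^2$, and the ratio of consecutive terms is $2z(1+1/k)^k\le e/3<11/12$. Its sum is thus at most $96z^2$. By (2), $4d_n(m)^2\le97z^2$, and hence $d_n(m)\le6z$. $\square$

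## 3. The lower bound

Let $M_t(x,i)=\mathbb P(\pi_t(i)=x\mid\tau_1,\dots,\tau_t)$. This matrix is doubly stochastic, $M_0=I$, and $M_{t+1}$ is obtained from $M_t$ by replacing rows $x_{t+1}$ and $y_{t+1}$ by their average. We use Mironov's test statistic
$$\Phi(T,\sigma)=\sum_iM_m(\sigma(i),i)-1.$$

### One process for both laws

Put $\sigma_t=\pi_t\sigma_0$, where $\sigma_0$ is either the identity or an independent uniform permutation. The law of $(T,\sigma_m)$ is $\mathcal L(T,\pi_m)$ in the first case and $\mathcal L(T)\otimes U$ in the second. Define
$$W_t(j,i)=M_t(\sigma_t(j),i)-\frac1n.$$
The rows and columns of $W_t$ sum to zero, and $\Phi(T,\sigma_m)=\operatorname{tr}W_m$.

Let $u=\sigma_t^{-1}(x_{t+1})$ and $v=\sigma_t^{-1}(y_{t+1})$. Given everything up to time $t$, these are independent and uniform. The matrix $W_{t+1}$ is obtained from $W_t$ by replacing rows $u$ and $v$ by their average. The bit $b_{t+1}$ has no effect, because it can only exchange two equal rows.

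### One step

For a fixed matrix $W$ with zero row and column sums, put
$$F=\sum_iW_{ii},\qquad D=\sum_iW_{ii}^2,\qquad N=\sum_{i,j}W_{ij}^2.$$
After rows $u$ and $v$ are averaged (with $u=v$ allowed), these become
$$\begin{aligned}
F'&=F-\tfrac12W_{uu}-\tfrac12W_{vv}+\tfrac12(W_{uv}+W_{vu}),\\
D'&=D-W_{uu}^2-W_{vv}^2+\tfrac14(W_{uu}+W_{vu})^2+\tfrac14(W_{vv}+W_{uv})^2,\\
N'&=N-\tfrac12\textstyle\sum_i(W_{ui}-W_{vi})^2.
\end{aligned}$$

Let $u,v$ be independent and uniform. Then $\mathbb EW_{uu}^2=D/n$, $\mathbb EW_{uv}^2=N/n^2$ and $\mathbb E[W_{ui}W_{vi}]=0$. Both $W_{uv}$ and $W_{vu}$ have mean zero given $u$, and also given $v$. With $\mu=1-\frac3{2n}$, it follows that
$$\mathbb EF'=\lambda F,\qquad \mathbb ED'=\mu D+\frac N{2n^2},\qquad \mathbb EN'=\lambda N.\tag{6}$$
It also follows that $W_{uu}$, $W_{vv}$ and $W_{uv}+W_{vu}$ are pairwise uncorrelated. Since $\mathbb E(W_{uv}+W_{vu})^2\le4N/n^2$,
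$$\operatorname{Var}F'\le\frac D{2n}+\frac N{n^2}.\tag{7}$$

### Iteration

Write $F_t,D_t,N_t$ for the values at $W_t$. For both starts, $N_0=n-1=n\lambda$, and $F_0+1$ is the number of fixed points of $\sigma_0$. The initial moments are as follows.

| $\sigma_0$ | $\mathbb EF_0$ | $\operatorname{Var}F_0$ | $\mathbb ED_0$ |
|---|---|---|---|
| identity | $n\lambda$ | $0$ | $n\lambda^2$ |
| uniform | $0$ | $1$ | $\lambda$ |

Since $\mu+\frac1{2n}=\lambda$, iterating (6) gives
$$\mathbb EF_t=\lambda^t\,\mathbb EF_0,\qquad \mathbb EN_t=n\lambda^{t+1},\qquad \mathbb ED_t=\lambda^{t+1}+\mu^t(\mathbb ED_0-\lambda).\tag{8}$$

**Lemma 3.** *For $n\ge4$ and either start, $\operatorname{Var}F_t\le2\,\mathbb ED_t$ for all $t$.*

*Proof.* The table gives the case $t=0$. For $n\ge4$ we have $2\lambda^2+\frac1{2n}\le2\mu$. So the law of total variance, (6), (7) and the induction hypothesis give
$$\operatorname{Var}F_{t+1}\le\lambda^2\operatorname{Var}F_t+\frac{\mathbb ED_t}{2n}+\frac{\mathbb EN_t}{n^2}\le2\mu\,\mathbb ED_t+\frac{\mathbb EN_t}{n^2}=2\,\mathbb ED_{t+1}.\qquad\square$$

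### Conclusion

We may assume $z\ge6$, since otherwise the lower bound is trivial. Couple the two laws of $(T,\sigma_m)$ so that they agree with probability $1-d_n(m)$. Let $X$ and $Y$ be the values of $\Phi$ for the identity start and the uniform start, respectively.

By (1), $\mu\le\lambda^{3/2}$. Thus (8) and Lemma 3 give
$$\mathbb E(X-Y)=n\lambda^{m+1},\qquad \operatorname{Var}X+\operatorname{Var}Y\le4\lambda^{m+1}+2n\lambda^{2+3m/2}.$$
By Chebyshev's inequality,
$$1-d_n(m)\le\mathbb P(X=Y)\le\frac{\operatorname{Var}(X-Y)}{(n\lambda^{m+1})^2}\le\frac{2(\operatorname{Var}X+\operatorname{Var}Y)}{(n\lambda^{m+1})^2}\le\frac8{\lambda z^2}+\frac4z.$$
Since $\lambda z\ge\frac34\cdot6>4$, the right side is at most $6/z$. This completes the proof of Theorem 1. $\square$

## 4. Sources of the ideas

The reduction (2), the statistic $\Phi$ and the idea of relabelling by the realized permutation are Mironov's [5]. He derives (2) by comparing two runs of the shuffle.

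Formula (5) is equivalent to Frobenius's formula for the character of a transposition. Its derivation here is a form of the classical highest-weight argument, related to Hund's method of maximal symmetrization (see [4, Chapter 7]). Bounds (3) and (4) are elementary counterparts of the dimension and character bounds of Diaconis and Shahshahani [3]. The longer summation in [6] yields a better constant for $c\ge4$ than ours, but Theorem A does not need it.

Bounding the variance of an eigenfunction one step at a time is Wilson's method [7]. The identity $\mathbb EN'=\lambda N$ is the standard $L^2$ contraction of the repeated averaging process [1, 2].
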